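# How connected is the moduli space of tropical curves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space $\Delta_g$ of tropical curves of genus $g$ and volume 1 is simply connected, and its reduced rational homology vanishes below degree $2g-1$. We show that its connectivity nevertheless does not tend to infinity. It is at least 2 for every $g$, and equal to 2 for infinitely many $g$. It is $O(\log^2 g)$ for all large $g$, and exceeds $(\log g)^{1-\varepsilon}$ for almost all $g$.

## 1. Introduction

Let $\Delta_{g,n}$ be the moduli space of stable $n$-marked tropical curves of genus $g$ and volume 1, and put $\Delta_g=\Delta_{g,0}$. It is the boundary complex of $\overline{\mathcal M}_{g,n}$, and also the quotient of the curve complex by the pure mapping class group. Throughout, $g\ge2$. We write $\operatorname{conn}X$ for the supremum of the $k$ such that $X$ is $k$-connected.

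### Previous results

* Chan, Galatius and Payne proved that $\tilde H_i(\Delta_{g,n};\mathbb Q)=0$ for $i<\max(2g-1,2g-3+n)$, and that $H_{2g-1}(\Delta_g;\mathbb Q)\neq0$ for $g\ge7$ [CGP21, CGP22].
* The same authors gave connectivity bounds linear in $n$ [CGP16]. The strongest recorded form is that $\Delta_{g,n}$ is $(n-3)$-connected; see [Cha, KLSY]. Chan proved that $\Delta_{2,n}$ is $n$-connected [Cha].
* Allcock, Corey and Payne proved that $\Delta_{g,n}$ is simply connected. They also showed that $\Delta_3\simeq S^5$, and that the first nonzero reduced homology group of $\Delta_4$ is $H_5$, which has 3-torsion [ACP]. The space $\Delta_2$ is contractible.

For large $g$, these results give only
$$1\le\operatorname{conn}\Delta_g\le 2g-2 .$$
They leave open whether $\Delta_g$ becomes highly connected as $g\to\infty$, as it does rationally. We settle this question and find the optimal uniform bound.

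### New results

**Theorem A.** For $g\ge3$ and $n\ge 0$, the space $\Delta_{g,n}$ is $\max(2,n)$-connected.

**Theorem B.** Let $p\ge7$ be prime.

1. If $g=p^6-2p^5+1$, then $\pi_3(\Delta_g)$ is a finite group that surjects onto $(\mathbb Z/p)^{p-1}$.
2. If $g=p$, then $H_5(\Delta_g;\mathbb F_p)\ne0$.

Thus $\liminf_{g\to\infty}\operatorname{conn}\Delta_g=2$. Moreover, the integral and rational connectivities are far apart in every large genus.

**Theorem C.** Fix $n\ge0$. For every sufficiently large $g$, we have $\tilde H_d(\Delta_{g,n};\mathbb F_2)\neq0$ for some
$$d\le\tfrac12(\log_2g)^2+O_n(\log g).$$

For $x\ge1$, let $s(x)$ be the least number of terms in an expression $x=\sum\pm p^{a_j}$, where $a_j\ge0$ and $p$ is a single prime that may depend on $x$.

**Theorem D.** We have $\operatorname{conn}\Delta_{g,n}\ge (s(g-1)-5)/2$. For each $\varepsilon\in(0,1)$, the set of $g$ such that $\operatorname{conn}\Delta_{g,n}>(\log g)^{1-\varepsilon}$ for all $n$ has density one.

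We do not determine the exact connectivity for a general $g$.

### Method

For Theorem C we use path-shaped trees from the work of Cerbu, Marcus, Peilen, Ranganathan and Salmon on weighted curves of genus 0 and 1 [CMPRS], which builds on Robinson and Whitehouse [RW]. They collapse a contractible locus and describe what remains through diagonal subspaces, finite covers, and path-shaped trees with two distinguished ends.

We too collapse a contractible locus, and then study the fixed loci of $p$-groups of graph automorphisms. Their dimensions give the lower bounds, and cycles in them give torsion. For Theorem C we take the genus 0 cycle dual to one path-shaped tree, and fold many copies of it together to obtain a cycle in genus $g$.

We also use the cell filtration of [ACP], isotropy separation from equivariant topology [May], and Stallings folds [Sta]. The graphs in Section 5 were suggested by the description of fixed points of partition complexes in [AB].

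We use the following published facts.

* **(F1)** The locus $\Delta^{\rm w}\subset\Delta_{g,n}$ of curves with a vertex of positive weight is a contractible subcomplex [CGP22, Theorem 1.1].
* **(F2)** So is the locus $\Delta^{\rm bm}$ of curves with a bridge, cut vertex, loop, multiple edge, repeated marking or vertex of positive weight [ACP, Theorem 6.1].
* **(F3)** $\Delta_{g,n}$ is simply connected [ACP]. Hence integral homology determines its connectivity.
* **(F4)** For $m\ge5$, the complex $\Delta_{0,m}$ has a contractible subcomplex whose complement consists of $(m-2)!$ open top simplices. These are the trivalent trees whose bounded edges form a path with markings 1 and 2 at opposite ends. See [RW], or [CMPRS, Proposition 4.3 and Lemma 4.5] with all weights 1.

## 2. Lower bounds

For a real representation $W$, let $S(W)$ be its unit sphere and $S^W$ its one-point compactification. For a finite set $E$, let $V_E\subset\mathbb R^E$ be the sum-zero subspace. The simplex on $E$ modulo its boundary is $S^{V_E}$.

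Filter $\Delta_{g,n}/\Delta^{\rm w}$ or $\Delta_{g,n}/\Delta^{\rm bm}$ by the number of edges. The successive quotients are wedges of the spaces $S^{V_{E(G)}}/\operatorname{Aut}G$, one for each graph $G$ outside the collapsed locus.

**Lemma 1.** Let a finite group $A$ act on $E$ with $k$ orbits.

(a) $\tilde H_i(S^{V_E}/A;\mathbb Z)=0$ for $i<k-1$. If the action is nontrivial, this holds for $i\le k$.

(b) If $|E|\ge4$ and no element of $A$ permutes $E$ in a single cycle, then $\tilde H_i(S^{V_E}/A;\mathbb Z)=0$ for $i\le2$.

(c) If $P$ is a Sylow $p$-subgroup of $A$, then $\tilde H_*(S^{V_E}/A;\mathbb Z_{(p)})$ is a direct summand of $\tilde H_*(S^{V_E}/P;\mathbb Z_{(p)})$.

*Proof.* (a) The fixed subspace of $V_E$ is the diagonal subspace on which coordinates in the same orbit agree. It has dimension $k-1$. If $W$ is its orthogonal complement, then $S^{V_E}/A=\Sigma^{k-1}(S^W/A)$.

If $W\ne0$, then $S(W)/A$ is connected; when $\dim W=1$, this holds because $A$ exchanges the two points. Its unreduced suspension $S^W/A$ therefore has no reduced homology in degrees $\le1$.

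(b) The sphere $S(V_E)$ is the boundary of the simplex on $E$, and is simply connected. Each $a\in A$ fixes the barycentre of the proper face spanned by one of its cycles. The quotient of a simply connected complex by a simplicial action generated by elements with fixed points is simply connected [Arm]. So $S(V_E)/A$ is simply connected, and we suspend.

(c) The transfer followed by the projection is multiplication by $[A:P]$. ∎

**Proof of Theorem A.** Let $G$ lie outside $\Delta^{\rm bm}$, with $v$ vertices and edge set $E$. It is a simple graph with $n$ distinct marked vertices. We have $v\ge4$ and $|E|=v+g-1\ge v+2$. Let $P\le\operatorname{Aut}G$ be a $p$-group with $k$ orbits on $E$. By (F2), (F3) and Lemma 1(c), it suffices to show that $\tilde H_i(S^{V_E}/P;\mathbb Z)=0$ for $i\le\max(2,n)$.

Let $a\in P$. The $a$-orbits of the two endpoints of an edge have $p$-power lengths. If $\ell$ is the larger length, then $a^\ell$ fixes both endpoints, and hence the edge. So every $a$-orbit of edges has length at most $v<|E|$. Lemma 1(b) gives vanishing for $i\le2$.

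If $P$ acts trivially on $E$, then $k\ge n+2$. Otherwise $P$ moves a vertex, which must be unmarked. There are then at least $n+1$ vertex orbits, so $k\ge n$ because $G$ is connected. In both cases Lemma 1(a) gives vanishing for $i\le n$. ∎

**Proof of Theorem D.** Suppose $\tilde H_i(\Delta_{g,n};\mathbb Z)\neq0$. By (F1) and Lemma 1(a),(c), some $p$-group acts on a connected graph of first Betti number $g$ with $k\le i+1$ edge orbits. There are at most $k+1$ vertex orbits. Since $g-1$ is the number of edges minus the number of vertices, $s(g-1)\le2i+3$. With (F3), this proves the inequality.

For the density statement, put $k=\lfloor2(\log X)^{1-\varepsilon}\rfloor+5$. We show that only $o(X)$ positive integers $x\le X$ have $s(x)\le k$. A shortest expression has the form
$$x=\sum_{j=0}^ec_jp^j,\qquad c_e\ne0,\quad |c_j|\le p-1,\quad \sum|c_j|\le k.$$
If $e\ge k$, one of $c_{e-1},\dots,c_{e-k}$ vanishes, which forces $x\ge p^{e-k}$. So $e\le k+\log_2X$. Each prime therefore accounts for at most $(O(\log X))^k=X^{o(1)}$ values of $x$, and the primes $p\le\sqrt{2X}$ account for $o(X)$ values.

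Now let $p>\sqrt{2X}$, with $X$ so large that $p>2k$. Then $x\ge p^e/2$, so $e\le1$. Hence $x\le k$, or $x=c_1p+c_0$ with $1\le c_1\le k$ and $|c_0|\le k$. By Chebyshev's bound for the prime counting function $\pi$, the number of such $x$ is at most
$$k+(2k+1)\sum_{c\le k}\pi(2X/c)=O\!\left(\frac{Xk\log k}{\log X}\right)=o(X).\qquad\blacksquare$$

## 3. Detecting homology from fixed points

From now on, homology has coefficients in $\mathbb F_p$ unless stated otherwise.

### A finite branched cover

Let $G$ be a finite connected graph with $b_1(G)\ge2$ and no vertices of valence one. Then $\operatorname{Aut}G$ acts faithfully on $H_1(G;\mathbb Z)$ [Zim], and hence on $H_1(G;\mathbb F_3)$ by Minkowski's lemma. The same follows for stable marked graphs with all vertex weights zero, since the leaves of any hanging tree are marked.

A *level structure* on such a graph is an isomorphism $H_1(G;\mathbb F_3)\cong\mathbb F_3^g$. Define a finite based CW complex $Y$ with one open simplex of edge lengths for each isomorphism class of stable $n$-marked genus $g$ graphs with zero weights and a level structure. A face that contracts a forest is identified with the simplex of the contracted graph. All other faces go to the base point.

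The group $\Gamma=GL_g(\mathbb F_3)$ acts on $Y$, and the stabilizer of a cell is the automorphism group of its graph. Barycentric subdivision makes $Y$ a $\Gamma$-CW complex. By (F1),
$$Y/\Gamma=\Delta_{g,n}/\Delta^{\rm w}\simeq\Delta_{g,n}.$$

Fix a nontrivial $p$-subgroup $P\le\Gamma$, with normalizer $N$. The fixed set $Y^P$ has one cell $\sigma^P$ for each cell $\sigma$ stabilized by $P$. It consists of the $P$-invariant metrics on the graph of $\sigma$.

### Isotropy separation

Let $\mathcal E$ be a $P$-CW complex with $\mathcal E^P=\emptyset$ and with $\mathcal E^H$ contractible for every proper subgroup $H<P$. It is unique up to equivariant homotopy equivalence [May]. We may assume the action extends to $N$: take the unit sphere in a countable sum of copies of the orthogonal complement of $\mathbb R[N]^P$ in $\mathbb R[N]$.

Let $J$ be the mapping cone of $\mathcal E_+\to S^0$, and put $\Phi=J/P$. Then $J^P=S^0$, and $J$ is $H$-equivariantly contractible for every $H<P$. Also
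$$\tilde H_j(\Phi)=\tilde H_{j-1}(\mathcal E/P).$$

For a based $P$-CW complex $X$, the inclusion $X^P\wedge J\to X\wedge J$ is an equivalence on all fixed sets, hence a $P$-homotopy equivalence. The map $S^0\to J$ thus gives a natural map
$$\rho_X:\tilde H_*(X/P)\to\tilde H_*((X\wedge J)/P)\cong\tilde H_*(X^P)\otimes\tilde H_*(\Phi).$$
The map $\rho_Y$ is $N/P$-equivariant.

**Lemma 2.** (a) For every proper subgroup $H<P$, the map $\rho_Y$ vanishes on the image of $\tilde H_*(Y/H)$.

(b) $\rho_Y$ is surjective in degrees $d<pg/|P|$.

*Proof.* (a) The composite factors through the reduced homology of the contractible space $(Y\wedge J)/H$.

(b) Put $c=pg/|P|$. Every graph in $Y$ has at least $g$ edges. So a proper subgroup of $P$ acting on such a graph has at least $c$ edge orbits. By Lemma 1(a) and the cell filtration, $\tilde H_i(Y/H)=0$ for $H<P$ and $i<c-1$.

The skeleta of $\mathcal E$ filter $(Y\wedge\mathcal E_+)/P$ with quotients that are wedges of iterated suspensions of these spaces $Y/H$. So its reduced homology also vanishes for $i<c-1$. Now use the cofibre sequence $(Y\wedge\mathcal E_+)/P\to Y/P\to(Y\wedge J)/P$. ∎

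Suppose that an oriented $D$-cell $\sigma^P$ is an open subset of $Y^P$. Collapsing its complement gives a map $Y^P\to S^D$. This defines the *coefficient* $\langle\zeta,\sigma^P\rangle\in\mathbb F_p$ of a class $\zeta\in\tilde H_D(Y^P)$. Let $N_\sigma$ be the stabilizer of $\sigma$ in $N$.

**Proposition 3.** Suppose that $\sigma^P$ is open in $Y^P$ and that:

1. $\zeta$ has nonzero coefficient on $\sigma^P$, and zero coefficient on every other $N$-translate of $\sigma^P$;
2. $N_\sigma$ fixes $\sigma^P$ pointwise, and $p\nmid[N_\sigma:P]$.

Let $L\subset\tilde H_j(\Phi)$ be a subspace of $N_\sigma$-invariant classes with $\zeta\otimes L\subset\operatorname{im}\rho_Y$. Then
$$\dim\tilde H_{D+j}(\Delta_{g,n})\ge\dim L.$$

*Proof.* Let $\pi:Y/P\to Y/\Gamma$ be the projection. Cellular chains of an orbit space are coinvariants. The transfer $\operatorname{tr}:\tilde H_*(Y/\Gamma)\to\tilde H_*(Y/P)$ is induced by $[c]\mapsto\sum_{\gamma\in P\backslash\Gamma}[\gamma c]$.

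The composite $\operatorname{tr}\circ\,\pi_*$ has one term for each double coset $P\gamma P$, and this term factors through $\tilde H_*(Y/(P\cap\gamma P\gamma^{-1}))$. By Lemma 2(a), $\rho_Y$ kills the terms with $\gamma\notin N$. Hence
$$\rho_Y\circ\operatorname{tr}\circ\,\pi_*=\sum_{\gamma\in N/P}\gamma_*\circ\rho_Y.$$
Put $\theta=(\langle-,\sigma^P\rangle\otimes1)\circ\rho_Y\circ\operatorname{tr}$. If $\beta\in L$ and $\rho_Y(\alpha)=\zeta\otimes\beta$, then
$$\theta(\pi_*\alpha)=\sum_{\gamma\in N/P}\langle\gamma_*\zeta,\sigma^P\rangle\,\gamma_*\beta=[N_\sigma:P]\,\langle\zeta,\sigma^P\rangle\,\beta .$$
So the image of $\theta:\tilde H_{D+j}(Y/\Gamma)\to\tilde H_j(\Phi)$ contains $L$. ∎

## 4. Proof of Theorem B

In this section $n=0$ and $p\ge7$. Given a graph with a faithful $P$-action, we choose a level structure to regard $P$ as a subgroup of $\Gamma$.

**Lemma 4.** Let $\sigma$ be a cell stabilized by $P$, with graph $G$. Suppose that each vertex of $G$ is trivalent, or has exactly $p$ half-edges, cyclically permuted by an element of $P$. Then $\sigma^P$ is open in $Y^P$.

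*Proof.* Otherwise $G$ is obtained equivariantly from a stable graph by contracting an invariant forest with at least one edge. A nontrivial tree in this forest contracts to a vertex of valence $p$, so it has at most $p-2$ vertices. The element permuting the $p$ half-edges has $p$-power order, so it fixes every vertex of the tree. All $p$ half-edges therefore leave from one vertex. Some other vertex of the tree then has valence one, contradicting stability. ∎

### Part 1

**The group.** Let $R=\mathbb F_p[x]/(x^5)$. Using the truncated exponential, put $\lambda_1=\exp(x)$ and $\lambda_2=\exp(x+x^2)$. Let $P$ be the group of affine maps of $R$ generated by
$$a_1(r)=\lambda_1r,\qquad a_2(r)=\lambda_2r+1.$$
Both generators have order $p$, because $\lambda_i^p=1$ and $1+\lambda_2+\dots+\lambda_2^{p-1}=(\lambda_2-1)^{p-1}=0$.

The commutator $a_1a_2a_1^{-1}a_2^{-1}$ is translation by $\lambda_1-1$. Since $\lambda_1$ generates the algebra $R$, the commutator subgroup $P'$ is the group of translations by $xR$. Taking linear parts shows that $P/P'\cong(\mathbb Z/p)^2$. Hence $|P|=p^6$.

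*Claim: an automorphism $\psi$ of $P$ preserving the pair $\{\langle a_1\rangle,\langle a_2\rangle\}$ is the identity.*

The subring of $\operatorname{End}(P')$ generated by conjugations is $\mathbb F_p[x]/(x^4)$, with $a_i$ acting as $\lambda_i$. The automorphism $\psi$ induces an automorphism of this ring, which commutes with the truncated logarithm.

If $\psi(a_1)=a_1^i$ and $\psi(a_2)=a_2^j$, then $x\mapsto ix$ and $ix+i^2x^2=j(x+x^2)$. So $i=j=1$ in $\mathbb F_p$.

If $\psi(a_1)=a_2^i$ and $\psi(a_2)=a_1^j$, then $x\mapsto i(x+x^2)$ and
$$i(x+x^2)+i^2(x+x^2)^2\equiv jx\pmod{x^4}.$$
This is impossible, because the coefficient of $x^3$ on the left is $2i^2\neq0$. The claim follows.

**The graph.** Let $G$ have vertex set $P/\langle a_1\rangle\sqcup P/\langle a_2\rangle$ and edge set $P$, each element joining its two cosets. It is connected and $p$-regular, of genus $g=p^6-2p^5+1$. Let $\sigma$ be its cell. Since $P$ is transitive on edges, $\sigma^P$ is a point. By Lemma 4, it is isolated in $Y^P$. Let $\zeta\in\tilde H_0(Y^P)$ be its class.

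We have $N_\sigma=P$. Indeed, after multiplying $\gamma\in N_\sigma$ by an element of $P$, we may assume it preserves the edge $1$. It then permutes the endpoint stabilizers $\langle a_1\rangle$ and $\langle a_2\rangle$, so it centralizes $P$ by the claim. It therefore fixes both endpoints and all their translates, and every edge. So $\gamma=1$.

Conditions 1 and 2 of Proposition 3 hold. Since $pg/|P|>p-2>3$, Lemma 2(b) allows $L=\tilde H_3(\Phi)$. Therefore
$$\dim H_3(\Delta_g)\ge\dim H_2(\mathcal E/P).$$

**The homology of $\mathcal E/P$.** Put $A=P/P'$, and let $\ell$ range over its $p+1$ subgroups of order $p$. A proper subgroup of the $p$-group $P$ has proper image in $A$. Checking fixed sets shows that the double mapping cylinder of
$$EA\longleftarrow\coprod_\ell EA\longrightarrow\coprod_\ell E(A/\ell)$$
is a model for $\mathcal E$. By Mayer–Vietoris, $H_2(\mathcal E/P)$ surjects onto the kernel of
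$$\bigoplus_\ell H_1(BA)\longrightarrow H_1(BA)\oplus\bigoplus_\ell H_1(B(A/\ell)).$$
This kernel has dimension at least $2(p+1)-2-(p+1)=p-1$.

By Theorem A, $\pi_3(\Delta_g)=H_3(\Delta_g;\mathbb Z)$ and $\pi_3(\Delta_g)\otimes\mathbb F_p=H_3(\Delta_g;\mathbb F_p)$. The group $\pi_3(\Delta_g)$ is finite because $H_3(\Delta_g;\mathbb Q)=0$. This proves part 1.

### Part 2

Let $\sigma$ be the cell of the wheel with $p$ spokes, which has genus $p$, and let $P$ be its rotation group. Then $\sigma^P$ is an interval, open in $Y^P$ by Lemma 4. Shrinking the rim leads to the base point. Shrinking the spokes leads to the rose with $p$ cyclically permuted petals.

Replace each petal by a bridge ending in a loop. The invariant metrics on this graph form a second interval in $Y^P$ joining the rose to the base point. The two intervals form a cycle $\zeta$. It satisfies condition 1 of Proposition 3, since the second graph is not a wheel. The group $N_\sigma$ is dihedral of order $2p$, and condition 2 holds.

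Here $\tilde H_4(\Phi)=H_3(B\mathbb Z/p)=\mathbb F_p$, on which inversion acts by $(-1)^2=1$. Since $5<p=pg/|P|$, Lemma 2(b) and Proposition 3 give $H_5(\Delta_p)\ne0$. ∎

## 5. Proof of Theorem C

Now $p=2$ and $P=(\mathbb Z/2)^q$, with basis $e_1,\dots,e_q$. The range in Lemma 2(b) is too small for our purpose, so we construct the required class in $Y/P$ directly.

### 5.1 A nonzero class in the homology of $\Phi$

Let $W=\mathbb C^q$, with $e_k$ negating the $k$th coordinate. Then $S^W/P\cong S^{2q}$ and $(S^W)^P=S^0$. Define
$$\beta=\rho_{S^W}[S^W/P]\in\tilde H_{2q}(\Phi).$$

**Lemma 5.** $\beta\ne0$.

*Proof.* Put $Q_j=\langle e_1,\dots,e_j\rangle$. For a based $P$-CW complex $X$, define subcomplexes $X_j\supset X_j'\supset X_j''$ as follows, including the base point in each:

* $X_j=X^{Q_j}$;
* $X_j'$ consists of the points whose stabilizer strictly contains $Q_j$;
* for $j<q$, $X_j''$ consists of the points of $X_j'$ whose stabilizer is not $Q_{j+1}$.

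Then $X_j'/X_j''=X_{j+1}/X_{j+1}'$. Write $H^P_*$ for Borel equivariant homology. The connecting maps of these triples give natural maps
$$H^P_i(X_j,X_j')\to H^P_{i-1}(X_{j+1},X_{j+1}').$$
The action is free outside $X_0'$, so $H^P_*(X_0,X_0')=H_*(X/P,X_0'/P)$. Composing, we obtain a natural map
$$\delta_X:\tilde H_{2q}(X/P)\to H_q^P(X^P,*).$$

We compute it for $X=S^W$ using polar coordinates $\Theta\times O\to S^W$. Here $\Theta=(S^1)^q$ has a free $P$-action, and $O=[0,\infty)^q\cup\{\infty\}$. Let $O_j$ be the face on which the first $j$ coordinates vanish. Let $O_j'$ be its boundary, and $O_j''$ the part of $O_j$ on which a coordinate of index at least $j+2$ vanishes. Include $\infty$ in all three.

The polar map sends $\Theta\times(O_j,O_j',O_j'')$ to $(X_j,X_j',X_j'')$. It sends $[\Theta/P]\times[O_0,O_0']$ to the image of $[S^W/P]$ in $H_{2q}(X/P,X_0'/P)$. The connecting maps send $[O_j,O_j']$ to $[O_{j+1},O_{j+1}']$. So $\delta_X[S^W/P]$ is the image of $[\Theta/P]$ in $H_q(BP)$. This is the nonzero class of $(\mathbb{RP}^1)^q\subset(\mathbb{RP}^\infty)^q$.

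The map $S^W\to S^W\wedge J$ is the identity on fixed points. By naturality, $\delta_{S^W\wedge J}(\beta)\ne0$. ∎

### 5.2 Realizing the genus

For large $g$, let $q\ge5$ be maximal with $g-1\ge2^{q-1}(3q+2n+12)$. We choose coordinate subspaces $A_1,\dots,A_m\le P$, of ranks $r_i\ge1$ and with repetitions allowed, such that:

* **(R1)** $r_1=2$, $r_2=3$, and no other $r_i$ is 2 or 3;
* **(R2)** each line $\langle e_k\rangle$ is one of the $A_i$;
* **(R3)** at least $n+2$ of the $A_i$ equal $P$;
* **(R4)** $g=1-2^q+\sum_i(2^q-2^{q-r_i})$.

To do this, let $m_r$ be the number of subspaces of rank $r$, and set $m_2=m_3=1$. Choose successively $m_q\in\{n+2,n+3\}$, then $m_{q-1},\dots,m_5\in\{0,1\}$, then $m_4\in\{0,\dots,7\}$, so that
$$g-1+2^q-\sum_{r\ge2}m_r2^{q-r}(2^r-1)$$
is divisible by $2^{q-1}$. This is possible because each $2^r-1$ is odd: $m_r$ clears binary digit $q-r$ for $r\ge5$, and $m_4$ clears the remaining three digits. Let $m_1$ be the quotient.

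Since $\sum_{r\ge2}m_r\le q+n+7$, the choice of $q$ gives $q\le m_1\le6q+4n+32$. So (R1)–(R4) can be met. Put
$$D=m-4+\sum_ir_i.$$
As $q\le\log_2g$, we have
$$D+2q=\sum_rm_r(r+1)+2q-4\le\tfrac12(\log_2g)^2+O_n(\log g).$$
It remains to show that $\tilde H_{D+2q}(\Delta_{g,n})\ne0$.

Let $\Lambda$ be the bipartite graph with vertex set $P\sqcup\coprod_iP/A_i$ and an edge $(a,i)$ from $a$ to $a+A_i$, for every $a$ and $i$. It is connected by (R3), and $b_1(\Lambda)=g$ by (R4). Fix a basis of $H_1(\Lambda;\mathbb F_3)$. The translation action on $\Lambda$ then embeds $P$ in $\Gamma$.

### 5.3 A family of folded trees

Let $T_0$ be the trivalent path-shaped tree with markings in the order $1,3,4,\dots,m,2$. By (F4), there is a simplicial $(m-4)$-cycle $z$ in $\Delta_{0,m}$ that contains $T_0$, but no other trivalent path-shaped tree with 1 and 2 at opposite ends. Explicitly, one can take the sum of all trivalent trees that are planar for this cyclic order.

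Let $M\subset M_{0,m}^{\rm trop}$ be the closed cone over the support $|z|$. Regard a point of $M$ as a metric tree $T$, with an infinite ray attached at the vertex $v_i$ carrying marking $i$. Let $|T|$ be the total length of its bounded edges. Define a height function $h_i:T\to\mathbb R$ by $h_i(y)=d(y,v_i)$ on ray $i$, and $h_i(y)=-d(y,v_i)$ elsewhere.

A *zip at end $i$* is a set of pairs of elements of $P$, as follows.

* If $r_i\ge2$, there is one zip for each $e_k\in A_i$. It consists of all pairs $\{a,a+e_k\}$.
* If $r_i=1$, there is one zip for each coset of $A_i$. It consists of that single pair.

Let $\Xi$ be the disjoint union, over all ends, of the sets of zips. The group $P$ permutes $\Xi$ with $\sum r_i$ orbits.

Let $u=(T,t)\in M\times\mathbb R^\Xi$. A zip $\xi$ at end $i$ is *active* at $y\in T$ if $h_i(y)\ge t_\xi$. Its active set is closed and connected, and runs out to end $i$. Define a metric graph
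$$\widetilde G(u)=(P\times T)/\!\sim,$$
where $\sim$ is generated by $(a,y)\sim(a',y)$ whenever $\{a,a'\}$ belongs to a zip active at $y$. We call the image of $\{a\}\times T$ *sheet $a$*. The ends of $\widetilde G(u)$ over end $i$ are indexed by $P/A_i$. We add these ends as points.

Choose $y\in T$. Map $\Lambda\to\widetilde G(u)$ by sending the edge $(a,i)$ to the path in sheet $a$ from $y$ to end $i$. The homotopy class does not depend on $y$.

This map is surjective on $H_1$. Indeed, identifying the sheets only at their ends gives a graph homotopy equivalent to $\Lambda$. The remaining identifications proceed inward from the ends, so they are a sequence of folds, and folds are surjective on $\pi_1$. Put
$$U=\{u:b_1(\widetilde G(u))=g\}.$$
For $u\in U$, the map is an isomorphism on integral $H_1$, and so gives a level structure.

Fix $n$ indices with $A_i=P$, and regard the corresponding ends of $\widetilde G(u)$ as markings. For $u\in U$, let $G(u)$ be the stabilization of $\widetilde G(u)$. That is, take the smallest connected subgraph containing all cycles and marked ends, replace its infinite legs by markings, and erase unmarked bivalent vertices.

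Let $t_i^+$ be the maximum of $0$ and the numbers $t_\xi$ at end $i$. Put $t^+=\max_it_i^+$.

**Lemma 6.** Let $u=(T,t)\in U$.

(a) The image of $G(u)$ in $T$ contains all vertices and bounded edges of $T$. It also contains each ray $i$ up to height $t_i^+$.

(b) Every $t_\xi$ is greater than $-(|T|+t^+)$.

(c) If $t$ is $P$-invariant, zips at different ends have disjoint active sets.

*Proof.* For $y\in T$ and each $i$, the zips at end $i$ that are active at $y$ generate a partition of $P$. Define $\Lambda_y$ like $\Lambda$, with the blocks of this partition in place of the cosets of $A_i$. The components of $\Lambda_y$ correspond to the points of $\widetilde G(u)$ over $y$.

The natural map $\Lambda_y\to\Lambda$ is bijective on edges, hence injective on $H_1$. Use $y$ to define $\Lambda\to\widetilde G(u)$. Two edges meeting at a block of $\Lambda_y$ then map to the same path, so every loop in $\Lambda_y$ becomes null-homotopic. Since $u\in U$, it follows that **$\Lambda_y$ is a forest**.

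(c) For invariant $t$, the partitions are coset partitions. If two of them were nontrivial, their blocks and $P$ would span a subgraph of $\Lambda_y$ with all valences at least 2. Such a subgraph contains a cycle.

(b) Suppose $t_\xi\le-(|T|+t^+)$, with $\xi$ at end $i$. By (R3), choose $j\ne i$ with $A_j=P$. At height $t^+$ on ray $j$, both $\xi$ and all zips at end $j$ are active. A pair in $\xi$ then gives a 4-cycle in $\Lambda_y$.

(a) For $i\ne j$, the subgraph of $\Lambda$ spanned by $P$, $P/A_i$ and $P/A_j$ contains a cycle. So $\widetilde G(u)$ has an essential loop lying over the line from end $i$ to end $j$. The image of $G(u)$ is therefore a subtree meeting every such line. It contains every vertex of $T$: a subtree missing a vertex lies in one branch there, and misses a line through two other branches.

Now suppose $t_i^+>0$. Let $y$ be at height $t_i^+$ on ray $i$, and let $y'$ be slightly below it. The same zips at other ends are active at $y$ and $y'$. Some $a,a'\in P$ lie in the same block for end $i$ at $y$, but not at $y'$. The forest $\Lambda_y$ is obtained from $\Lambda_{y'}$ by identifying vertices, so $a$ and $a'$ lie in different components of $\Lambda_{y'}$.

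Thus sheets $a$ and $a'$ meet over $y$ and separate just below it. They meet again over a ray $j\ne i$ with $A_j=P$. So a cycle of $\widetilde G(u)$ passes over $y$. ∎

Parts (a) and (b) give, for $u\in U$,
$$\operatorname{vol}G(u)\ \ge\ |T|+t^+\ \ge\ \max\big(|T|,\max_\xi|t_\xi|\big).\tag{$*$}$$

Let $\Omega\subset M\times\mathbb R^\Xi$ be defined by $|T|+\|t\|=1$, using the Euclidean norm. Define $f:\Omega\to Y$ by sending $u\in U$ to $G(u)$, rescaled to volume 1, and sending all other points to the base point. This map is $P$-equivariant.

**Lemma 7.** The map $f$ is continuous.

*Proof.* For each combinatorial type of $T$, cut the parameter cone along the hyperplanes
$$h_i(v)=t_\xi,\qquad h_i(v)-t_\xi=\pm(h_j(v)-t_\eta).$$
Here $v$ is a vertex, and $\xi,\eta$ are zips at ends $i,j$. Subdivide $T$ at the boundary points of the active sets. On each resulting relatively open cone $C$, this subdivided tree has constant combinatorial type and linear edge lengths. The same is then true of $\widetilde G(u)$.

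At a point $u'\in\overline C$, some subtrees shrink to points. A zip is active at such a point exactly when it was active somewhere on the subtree. This is clear if the limiting value of $h_i-t_\xi$ is nonzero. If that value is zero, the subtree contains a boundary point of the active set.

So $\widetilde G(u')$ is obtained from $\widetilde G(u)$ by contracting the edges whose lengths become zero, compatibly with the maps from $\Lambda$. In particular, if $C$ is disjoint from $U$, so is $\overline C$.

If $C\subset U$, then $u'\in U$ exactly when the contracted edges form a forest. The edge lengths of $G(u)$ extend linearly to $\overline C$, and by $(*)$ their sum is positive on $\overline C\cap\Omega$. Normalizing gives a continuous map from $\overline C\cap\Omega$ to the closed simplex of $G(u)$. Its composite with the characteristic map to $Y$ is $f$. Finitely many closed sets $\overline C\cap\Omega$ cover $\Omega$. ∎

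### 5.4 The class in $Y/P$

The fixed set $K=\Omega^P$ is the join $|z|*S((\mathbb R^\Xi)^P)$, of dimension $D$. The join of $z$ with the fundamental class of the sphere gives a class $[K]\in\tilde H_D(K)$. Put
$$\zeta=f_*[K]\in\tilde H_D(Y^P).$$
As base point $u_*\in K$, take $|T|=0$ and all $t_\xi$ equal and negative. By Lemma 6(c), $u_*\notin U$, so $f$ is based.

The real character that negates $e_k$ and is trivial on the other basis vectors occurs in $\mathbb R[P/\langle e_l\rangle]$ for every $l\ne k$. By (R2), it occurs at least twice in $\mathbb R^\Xi$. So $W$ embeds in $\mathbb R^\Xi$, and $\Omega$ contains the $P$-space $X=K*S(W)$.

Collapsing the cone $u_**S(W)$ gives an equivariant homotopy equivalence $X\to K\wedge S^W$, which is the identity on fixed points. Let $\alpha\in\tilde H_{D+2q}(X/P)$ correspond to $[K]\otimes[S^W/P]$. Then $\rho_X(\alpha)=[K]\otimes\beta$, and naturality gives
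$$\rho_Y(f_*\alpha)=\zeta\otimes\beta.\tag{$**$}$$

### 5.5 The detecting cell

For invariant $t$, write $t_{i,1},\dots,t_{i,r_i}$ for its values at end $i$, in the order of the basis of $A_i$. Let $C_0\subset K$ be the open set on which $T$ has type $T_0$ and
$$0<t_{i,1}<\dots<t_{i,r_i}\quad\text{for all }i.$$
For $u\in C_0$, the sheets are disjoint over the bounded part of $T$. Over each ray they merge in pairs at these heights, forming rooted binary trees. So $C_0\subset U$, and $G(u)$ has a fixed trivalent type $G_0$, where markings count toward valence.

Let $\sigma$ be the corresponding cell of $Y$. It is top-dimensional, so $\sigma^P$ is open in $Y^P$. Up to factors of 2, the lengths of the edge orbits of $G_0$ are the bounded edge lengths of $T$, the numbers $t_{i,1}$, and the differences $t_{i,k+1}-t_{i,k}$. Hence $f$ maps $C_0$ homeomorphically onto $\sigma^P$.

**Lemma 8.** If $u\in K$, $\gamma\in N$ and $\gamma f(u)\in\sigma$, then $u\in C_0$ and $\gamma\in P$.

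*Proof.* We have $u=(T,t)\in U$. The element $\gamma$ gives an isomorphism $G(u)\to G_0$ that intertwines the $P$-actions through an automorphism $\varphi$ of $P$. The quotient $G(u)/P$ is a subtree of $T$. The stabilizer over a point is spanned by the basis vectors whose zips are active there. Call the locus with trivial stabilizer the *free part*. The free part of $G_0/P$ is connected, so that of $G(u)/P$ is too.

Suppose some $t_{i,k}\le0$. Then $v_i$ is not in the free part. At least two branches at $v_i$ lead to ends other than $i$. By Lemma 6(c), each of them contains a point where no zip is active. By Lemma 6(a), these points lie in $G(u)/P$. The free part is then disconnected, a contradiction.

So all $t_{i,k}$ are positive, and the free part is $T$ with its rays shortened. The largest stabilizer beyond the $i$th shortened ray is $A_i$. We thus get an isomorphism of unlabelled trees $T\to T_0$, permuting the ends by some $\tau$ with $\varphi(A_i)=A_{\tau(i)}$.

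By (R1), $\tau$ fixes 1 and 2. So $T$ is a trivalent path-shaped tree with 1 and 2 at opposite ends. By the choice of $z$, it has type $T_0$. An automorphism of the unlabelled tree $T_0$ that fixes ends 1 and 2 is trivial, so $\tau=1$. By (R2), $\varphi$ fixes every $e_k$, so $\varphi=1$. Comparing the stabilizers along each ray now shows that $u\in C_0$.

Thus $\gamma$ is an automorphism of $G_0$ that commutes with $P$ and acts trivially on $G_0/P$. Over the connected free part, it is translation by a single element of $P$. It agrees with this translation on the binary trees over the rays as well, since an isomorphism of finite trees is determined by its values on the leaves. Hence $\gamma\in P$. ∎

By Lemma 8, $K\cap f^{-1}(\sigma)=C_0$. Since $T_0$ has coefficient 1 in $z$, we get $\langle\zeta,\sigma^P\rangle=1$. The lemma also shows that $f(K)$ misses every other $N$-translate of $\sigma$, and that $N_\sigma=P$.

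By Lemma 5 and $(**)$, Proposition 3 applies with $L=\mathbb F_2\beta\neq0$. Therefore
$$\tilde H_{D+2q}(\Delta_{g,n};\mathbb F_2)\ne0,$$
which proves Theorem C. ∎
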